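\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Or}{\textup{O}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\per}{\textup{per}}

\begin{document}
\title[Icosahedral quartic surfaces]{Periods and determinantal representations of icosahedral quartic surfaces}
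\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We find all determinantal members of the two pencils of quartic surfaces with icosahedral symmetry. Every member of the first pencil is determinantal, and exactly 69 smooth members of the second one are. We count their determinantal representations and compute the period map and the transcendental lattices of the second pencil. This answers the questions of I. Dolgachev about this pencil.
\end{abstract}

\maketitle

\section{Introduction}
Let $\frakA_5$ be the group of rotations of an icosahedron. Up to a change of coordinates, the smooth complex quartic surfaces on which it acts faithfully by projective transformations fill two pencils. The first one comes from the standard $4$-dimensional representation of $\frakA_5$, and its periods were found by K. Hashimoto \cite{H1}. The second one comes from the binary icosahedral group and was studied in \cite{CPS}, \cite{CS}, \cite{D}. The main result of I. Dolgachev in \cite{D} connects them: there is an invariant web of quadrics whose discriminant surface is a $10$-nodal member of the first pencil and whose Steinerian surface is a smooth member $\sfS_4$ of the second. Both surfaces are therefore \emph{determinantal}, i.e. given by the determinant of a $4\times 4$ matrix of linear forms. A few other determinantal members of the first pencil are known, for example the Hessian of the Clebsch cubic and the hyperplane sections of the determinantal threefolds from \cite{CS}. Dolgachev asked for the parameters of the $10$-nodal members of the second pencil, whether these surfaces and the other $\frakS_5$-invariant member $\sfS_3$ are determinantal, and for the transcendental lattices of these members and of the general member.

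In this article we answer these questions and decide, for every member of either pencil, whether it is determinantal. We first locate the nodal members of the second pencil (Proposition \ref{nodal}). Then we describe its period map and show that the transcendental lattices of the general member, of the nodal members and of $\sfS_3$ are $\la -4\ra\oplus A_2(10)$, $\la 4\ra\oplus\la 60\ra$ and $\la 20\ra\oplus \la 60\ra$ (Theorem \ref{periods}). Our main result is that exactly $69$ smooth members of the second pencil are determinantal. They are recognized by the determinant of the transcendental lattice, and we give the number of determinantal representations of each of them (Theorem \ref{second}). The surface $\sfS_3$ and the nodal members are not determinantal. By contrast, all members of the first pencil are determinantal, a very general one in exactly $16686$ ways (Theorem \ref{first}). Finally, Dolgachev's surface $\sfS_4$ turns out to be the only smooth quartic with an $\frakA_5$-invariant determinantal representation (Theorem \ref{unique}).

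The proofs follow the approach of S. Kond\=o and S. Mukai \cite{Kondo}, who study a symplectic group by means of a Niemeier lattice, and they depend on the uniqueness theorem of Hashimoto \cite{H2}. The invariant lattice of $\frakA_5$ was studied in \cite{Zhang}, \cite{H1}, \cite{H2}. The Golay code was used earlier by A. Degtyarev \cite{Deg} to count conics on a quartic. We work over $\bbC$ and refer to \cite{Huy} for the Torelli theorem, the surjectivity of the period map and linear systems on K3 surfaces.

\section{Two pencils of invariant quartics}
By \cite{D}, \S 2, a smooth quartic with a faithful projective action of $G=\frakA_5$ belongs, in suitable coordinates, to one of the following pencils. The \emph{Hashimoto pencil} consists of the surfaces
$$S_t:\quad x_1^4+\cdots+x_5^4-t(x_1^2+\cdots+x_5^2)^2 = x_1+\cdots+x_5 = 0.$$
Its singular members are the double quadric $S_\infty$ and the surfaces with $t = \frac{13}{20},\frac12,\frac7{30},\frac14$, whose singular points form one orbit of $5,10,10,15$ nodes, respectively (\cite{D}, \S 3).

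The \emph{second pencil} consists of the surfaces $X_s = V(F_3+sF_4)$, $s\in \bbP^1$, where
\begin{align*}
F_3 &= x_0^2x_3^2+9x_1^2x_2^2+2x_0^3x_1-2x_2x_3^3+6x_0x_2^3+6x_1^3x_3,\\
F_4 &= -x_0^2x_3^2+9x_0x_1x_2x_3+9x_1^2x_2^2+x_0^3x_1-x_2x_3^3-3x_0x_2^3-3x_1^3x_3.
\end{align*}
In the notation of \cite{D}, \S 4, we have $X_0 = \sfS_3$ and $X_\infty = \sfS_4$. The members $X_{\pm 2}$ are the tangential ruled surfaces of two twisted cubics. There are exactly two other singular members, and each has $10$ nodes (\cite{CS}, \S 3, and \cite{D}, \S 4). The transformation
$$K:(x_0,x_1,x_2,x_3)\mapsto (\sqrt3x_2,\ x_0/\sqrt3,\ -x_3/\sqrt3,\ \sqrt3x_1)$$
from \cite{D} generates with $G$ a subgroup $\frakS_5$ of $\PGL_4(\bbC)$. By Schur's lemma, this is the full normalizer of $G$. We have
\begin{equation}\label{K}
\det K = 1,\qquad F_3\circ K = F_3,\qquad F_4\circ K = -F_4,
\end{equation}
so $K$ sends $X_s$ to $X_{-s}$. Since $G$ is perfect, any action of $G$ on a K3 surface is symplectic.

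\begin{proposition}\label{nodal} The $10$-nodal members of the second pencil are given by $20s^2+1 = 0$.
\end{proposition}

\begin{proof} The involution $K^2\in G$ fixes pointwise two skew lines. On a smooth member it is symplectic and so has exactly $8$ fixed points \cite{N1}. Hence a smooth member meets each of the two lines in $4$ distinct points. One line consists of the points $(a,b,-ib,ia)$, and $F_3+sF_4$ restricts to it as
$$(s-1)a^4+2(s+2)a^3b+9sa^2b^2-6i(s-2)ab^3-9(s+1)b^4.$$
If $c_0,\ldots,c_4$ are the coefficients of this binary form, its invariants are
\begin{align*}
I &= 12c_0c_4-3c_1c_3+c_2^2 = 9(3-4i)(4-s^2),\\
J &= 72c_0c_2c_4+9c_1c_2c_3-27c_0c_3^2-27c_1^2c_4-2c_2^3 = 486(11+2i)s(4-s^2).
\end{align*}
The discriminant $4I^3-J^2$ is a nonzero multiple of $(4-s^2)^2(1+20s^2)$. Thus the two members with $20s^2+1=0$ are singular, and they are different from $X_{\pm2}$.
\end{proof}

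\section{The coinvariant lattice of $\frakA_5$}
Let $L$ be the K3 lattice. We write $P^*$ for the dual of a lattice $P$ and $A_P = P^*/P$ for its discriminant form. If $P$ is a primitive nondegenerate sublattice of an even unimodular lattice, then the latter projects onto $P^*$ and is obtained by gluing $P$ and $P^\perp$ along an anti-isometry $A_P\to A_{P^\perp}$ (see \cite{N2}). The \emph{coinvariant lattice} of a group of isometries is the orthogonal complement of its invariant lattice. We use three known results.
\begin{itemize}
\item A finite subgroup of $\Or(L)$ comes from a symplectic action on a K3 surface if and only if its coinvariant lattice is negative definite and has no vectors of square $-2$. The coinvariant lattice then consists of divisor classes (\cite{N1}; see \cite{H2}, \S 2).
\item All such subgroups isomorphic to $\frakA_5$ are conjugate (\cite{H2}, Main Theorem).
\item An even negative definite lattice of rank $18$ whose discriminant group is generated by at most three elements embeds primitively in $L$ (\cite{N2}, Corollary 1.12.3).
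\end{itemize}
We fix such a subgroup $G\cong \frakA_5$ of $\Or(L)$ and put $M = L^G$, $N = M^\perp$. The group $G$ acts trivially on $A_N$.

Here is a model of $N$. Realize the binary Golay code on the union of $\bbP^2(\bbF_4)$ and three extra points (\cite{SPLAG}, Chapters 10, 11). The extra points and the line at infinity form an octad $O$ with complement $\bbF_4^2$. The group $\SL_2(\bbF_4)\cong\frakA_5$ preserves the code. It fixes the extra points and the origin, and has two more orbits, of lengths $5$ and $15$. It acts on the Niemeier lattice
$$\Lambda = \{w\in \bbZ^{24}: w \bmod 2 \text{ is a codeword}\},\qquad w^2 = -\tfrac12\sum w_i^2,$$
whose vectors of square $-2$ are the $\pm2e_i$. The coinvariant lattice consists of the vectors whose coordinate sums over all six orbits vanish. It has rank $18$ and contains none of the $2e_i$.

The sums of the vectors $2e_i$ over the six orbits span a sublattice $\la-2\ra^{4}\oplus\la-10\ra\oplus\la-30\ra$ of the invariant lattice $\Lambda^G$. We denote the last two generators by $v_5,v_{15}$. Modulo $O$ and its complement, an invariant codeword is supported on the four fixed points, hence is zero. So the sublattice has index $4$ and $\det \Lambda^G = 300$. An abelian group of order $300$ is generated by two elements. Therefore the coinvariant lattice embeds primitively in $L$, and the action extends by the identity on the orthogonal complement. By the results above, we may identify the coinvariant lattice of $\Lambda$ with $N$. In particular, $A_M\cong A_{\Lambda^G}$.

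The next proposition belongs to the circle of results of \cite{H2}. We give a direct proof. Here $U$ is the hyperbolic plane and $A_2(10)$ has a basis $a_1,a_2$ with $a_i^2 = 20$, $a_1\cdot a_2 = -10$.

\begin{proposition}\label{lattice} We have $M\cong U\oplus A_2(10)$. The homomorphism $\Or(N)\to\Or(A_N)$ is surjective, and its kernel is $G$. Hence every isometry of $M$ extends to an isometry of $L$ normalizing $G$.
\end{proposition}

\begin{proof} Consider the elliptic K3 surface
$$y^2 = x^3+uv(u^{10}+11u^5v^5-v^{10})$$
studied by T. Shioda \cite{Shioda}. The binary form is Klein's icosahedral invariant, so $G$ acts on the surface and preserves the classes of a fibre and of the zero section. Thus $M = U\oplus M'$, where $M'$ has rank $2$ and is the transcendental lattice. Multiplication of $x$ by a primitive cube root of unity $\omega$ acts on $M'$ with order $3$. So $M'$ is a multiple of $A_2$, and $\det M' = 300$ gives $M' = A_2(10)$. The map $y\mapsto -y$ acts on $M'$ as $-1$, and complex conjugation acts as a reflection. These maps normalize $G$ and preserve $U$. It follows that the image $\Gamma$ of $\Or(N)$ in $\Or(A_N) = \Or(A_M)$ contains the image of $\Or(M')$.

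We have
\begin{equation}\label{discr}
A_M\cong \bbZ[\omega]/(10\sqrt{-3}) \cong \bbF_4\times\bbF_3\times\bbF_{25},\qquad \beta\mapsto |\beta|^2/15 \bmod 2\bbZ.
\end{equation}
So $\Or(A_M) = \frakS_3\times\{\pm1\}\times D_{12}$, where the dihedral group $D_{12}$ contains two classes of three reflections each.

The semilinear transformations of $\bbF_4^2$ extend to automorphisms of the code. They fix $v_5,v_{15}$ and induce all permutations of the extra points. They act trivially on the odd part of $A_{\Lambda^G}$, which is generated by $v_5/5$ and $v_{15}/15$. The three elements of order $2$ are represented by $e_i+e_j$ with $i,j$ distinct extra points. Hence $\Gamma$ contains the factor $\frakS_3$.

The change of signs on the orbit of length $5$ and the reflection of $M'$ in $a_1$ act trivially on $\bbF_3$. On $\bbF_{25}$ they are the reflections in $v_5/5$ and $a_1/5$. The squares of these vectors are $-2/5$ and $4/5$, and their ratio is not a square modulo $5$, so the two reflections are in different classes. With $\omega$ they generate $D_{12}$. Finally, $-1\in \Gamma$ acts non-trivially on $\bbF_3$. This proves surjectivity.

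The kernel extends to a group of isometries of $L$ with coinvariant lattice $N$, so it is a symplectic group containing $G$. By the list in \cite{Xiao}, the symplectic groups that contain $\frakA_5$ properly are $\frakS_5,\frakA_6,M_{20}$, and their coinvariant lattices have rank $19$. So the kernel is $G$.
\end{proof}

For $n\in N^*$ put $\nu(n) = -15n^2$. By \eqref{discr}, this is an integer congruent to $0$ or $1$ modulo $3$, and its residue modulo $30$ depends only on the coset $n+N$. The forms on the three factors in \eqref{discr} are anisotropic, and their isometry groups are transitive on the elements with a given value. So, by Proposition \ref{lattice}, the group $\Or(N)$ is transitive on the cosets with a given residue. We can therefore define $c(\nu)$ as the number of vectors $n$ with $\nu(n) = \nu$ in any one coset with residue $\nu \bmod 30$.

\begin{proposition}\label{theta} We have $c(0) = 1$ and $c(\nu) = 0$ for all other $\nu<24$. The values of $c(\nu)$ that we shall need are given in Table \ref{tab1}.
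\end{proposition}

\begin{table}[ht]
\small
$$\begin{array}{c|c|c|c|l}
(r,\sigma)&\tau&Q&\nu&c(\nu)\\ \hline
(0,0)&2&4&28&15\\
&5&7&40&105+20\cdot6=225\\
&3&7&48&315+20\cdot30+30\cdot1=945\\
&1&7&52&525+20\cdot60+30\cdot3=1815\\
&6&12&72&3500+20\cdot810+60\cdot10+30\cdot129=24170\\ \hline
(2,0)&5&5&25&6\\
&6&6&27&10\\
&3&5&33&30+20\cdot1=50\\
&1&5&37&60+20\cdot3=120\\
&2&6&43&150+20\cdot12=390\\
&6&10&57&810+30\cdot10+20\cdot129=3690\\
&3&9&63&1500+30\cdot30+20\cdot288+60\cdot1=8220\\
&1&9&67&2160+30\cdot60+20\cdot468+60\cdot3=13500\\
&2&10&73&3600+30\cdot150+20\cdot903+60\cdot12=26880\\
&0&10&75&4212+30\cdot200+20\cdot1104+60\cdot18=33372\\ \hline
(1,1)&2&7&49&5\cdot150+30\cdot12=1110\\
&0&7&51&5\cdot200+30\cdot18=1540\\ \hline
(3,1)&3&4&24&5\cdot1=5\\
&0&5&36&10\cdot1+5\cdot18=100\\
&2&9&64&10\cdot15+30\cdot150+5\cdot903+20\cdot12=9405\\ \hline
(2,2)&1&5&31&10\cdot3=30\\
&1&9&61&25\cdot60+10\cdot468+60\cdot3=6360\\
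&0&10&69&25\cdot200+10\cdot1104+60\cdot18=17120
\end{array}$$
\caption{Numbers of vectors in a coset of $N$}\label{tab1}
\end{table}

\begin{proof} The $G$-orbit of a nonzero $n\in N^*$ has $m\ge5$ elements and their sum is zero. If $n'\ne n$ is in the orbit, then $n-n'\in N$, so $\nu(n-n')\ge60$. Summing over $n'$, we get $2m\,\nu(n)\ge 60(m-1)$. Hence $\nu(n)\ge 24$.

Fix $r$ of the extra points and integers $\sigma,\tau$ with $\sigma\equiv r \bmod 2$. Consider the vectors $w\in\Lambda$ with the following properties. The coordinates at the chosen extra points are $1$, and at the other extra points they are $0$. The coordinate at the origin is $0$ or $1$ according to the parity of $\tau$. The sums over the orbits of lengths $5$ and $15$ are $\sigma$ and $\tau$. These vectors form a coset of $N$ in $\Lambda$, which projects bijectively onto a coset of $N$ in $N^*$. If $Q$ is the sum of the squares of the $20$ coordinates of $w$ on the two long orbits, then the projection of $w$ has
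$$\nu = \tfrac12(15Q-3\sigma^2-\tau^2).$$
So we have to compute the series $\Theta_{r,\sigma} = \sum_w q^Q$ for the given $\tau$.

Take a subset of $O$ of even cardinality $i$. The codewords that meet $O$ in this subset have the following weight enumerators on $\bbF_4^2$ (\cite{SPLAG}, Chapter 10):
$$1+30y^8+y^{16}\ \ (i=0,8),\qquad 16y^6+16y^{10}\ \ (i=2,6),\qquad 4y^4+24y^8+4y^{12}\ \ (i=4).$$
The translations of $\bbF_4^2$ preserve the code and fix $O$ pointwise. So, among these words, the proportion of those of weight $l$ on $\bbF_4^2$ that contain the origin is $l/16$. On the orbit of length $15$ the enumerators become
\begin{align*}
&1+15y^7+15y^8+y^{15}&&(i=0,8),\\
&6y^5+10y^6+10y^9+6y^{10}&&(i=2,6),\\
&y^3+3y^4+12y^7+12y^8+3y^{11}+y^{12}&&(i=4).
\end{align*}
Replace $y^b$ by the coefficient of $\zeta^\tau$ in
$$\Bigl(\sum_{l\text{ odd}}\zeta^lq^{l^2}\Bigr)^b\Bigl(\sum_{l\text{ even}}\zeta^lq^{l^2}\Bigr)^{15-b}$$
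and call the resulting series $B_0,B_2,B_4$. In each of them the exponents are congruent modulo $4$, and the initial terms are
$$\begin{array}{c|l|l|l}
\tau&B_0&B_2&B_4\\ \hline
0&1&200q^6+4212q^{10}&18q^4+1104q^8\\
1&525q^7&60q^5+2160q^9&3q^3+468q^7\\
2&15q^4&150q^6+3600q^{10}&12q^4+903q^8\\
3&315q^7&30q^5+1500q^9&q^3+288q^7\\
5&105q^7&6q^5&96q^7\\
6&120q^8+3500q^{12}&10q^6+810q^{10}&129q^8
\end{array}$$
Only the coordinates $0,\pm1,\pm2$ contribute to these terms. For example,
$$4212 = 10\cdot9\cdot2\tbinom62+6\tbinom{10}5,\qquad 3500 = \tbinom{15}3+15\cdot7\bigl(\tbinom82+1\bigr).$$
A vector in $\bbZ^5$ with $a$ odd coordinates leads to $i = r+a$. Listing the short vectors of $\bbZ^5$ with sum $\sigma$, we obtain
\begin{align*}
\Theta_{0,0} &= (1+20q^8+\cdots)B_0+(20q^2+60q^6+\cdots)B_2+(30q^4+\cdots)B_4,\\
\Theta_{2,0} &= (1+30q^4+\cdots)B_2+(20q^2+60q^6+\cdots)B_4,\\
\Theta_{1,1} &= (5q+\cdots)B_2+(30q^3+\cdots)B_4,\\
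\Theta_{3,1} &= (10q^5+\cdots)B_0+(30q^3+\cdots)B_2+(5q+20q^5+\cdots)B_4,\\
\Theta_{2,2} &= (25q^4+\cdots)B_2+(10q^2+60q^6+\cdots)B_4,
\end{align*}
where the exponents inside each bracket are again congruent modulo $4$. Table \ref{tab1} records the coefficients of $q^Q$.
\end{proof}

\section{The periods of the second pencil}
Let $e,f$ be the standard isotropic basis of $U\subset M$. Put $h = e+2f$ and $k = e-2f$. Then $h^2 = 4$, and the orthogonal complement of $h$ in $M$ is
$$T = \bbZ k\oplus\bbZ a_1\oplus \bbZ a_2\cong\la-4\ra\oplus A_2(10),\qquad \det T = -1200.$$
We write a vector $\xi\in T\otimes\bbR$ as $(z;p_1,p_2)$, where $z = -\xi\cdot k$ and $p_i = \xi\cdot a_i$. Then $T^* = \bbZ^3$, and we put
$$\Delta(\xi) = -60\,\xi^2 = 15z^2-4(p_1^2+p_1p_2+p_2^2).$$
Since $\frac d4h+\frac z4k = \frac{d+z}4e+\frac{d-z}2f$, we have
\begin{equation}\label{Mdual}
M^* = \{\tfrac d4h+\xi:\ d\in\bbZ,\ \xi = (z;p_1,p_2)\in T^*,\ d+z\equiv0 \bmod 4\}.
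\end{equation}
In particular, the orthogonal complement of $T$ in $L$ is $\bbZ h\oplus N$.

Hashimoto \cite{H1} proved that the transcendental lattice of a very general $S_t$ has rank $3$ and determinant $-300$. This lattice is the orthogonal complement in $M$ of the hyperplane class $h'$. If $h'\cdot M = \delta\bbZ$, its determinant is $-1200/\delta^2$. So $\delta = 2$, that is,
\begin{equation}\label{half}
h'/2\in M^*.
\end{equation}
This holds for all smooth $S_t$, since they form a connected family.

\begin{proposition} Every smooth $X_s$ has a marking $H^2(X_s,\bbZ)\cong L$ that takes the icosahedral group to $G$ and the hyperplane class to $h$.
\end{proposition}

\begin{proof} Take a very general period in $T\otimes\bbC$. Its Picard lattice is $\bbZ h\oplus N$, which has no vectors of square $-2$ orthogonal to $h$. So it is the period of a marked K3 surface on which $h$ is ample, and $G$ acts on this surface by the Torelli theorem. The degree of every curve is divisible by $4$, so $h$ is very ample by Saint-Donat's criterion. We get a smooth icosahedral quartic. As $h\cdot f = 1$, it does not satisfy \eqref{half}, hence it belongs to the second pencil. The smooth members of this pencil form a connected family, so they all have such a marking.
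\end{proof}

Let $\Omega\subset \bbP(T\otimes\bbC)$ be the period domain of $T$ and $Y = \Omega/\Or(T)$. The markings define a holomorphic map $s\mapsto\per(s)\in Y$ on the set of smooth members, with $\per(-s) = \per(s)$.

Each of the two components of $\Omega$ is identified with the hyperbolic plane $\bbH$ of negative lines in $T\otimes\bbR$ by sending a period to the real line orthogonal to it. If this line is irrational, the Picard lattice is $\bbZ h\oplus N$ and the transcendental lattice is $T$. Otherwise the line is spanned by a primitive vector $\xi\in T^*$, and the Picard number is $20$. The transcendental lattice is then $\xi^\perp\cap T$, of determinant $\xi^2\det T = 20\Delta(\xi)$.

\begin{proposition}\label{classes} Suppose the period of a marked K3 surface lies in $\Omega$ and is orthogonal to a primitive vector $\xi = (z;p_1,p_2)\in T^*$. Every divisor class has the form
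$$D = \tfrac d4h+j\xi+n,\qquad d,j\in\bbZ,\quad d+jz\equiv0\bmod4,\quad n\in N^*.$$
For given $d,j$ satisfying the congruence and a given even value of $D^2$, the number of such classes is $c(\nu)$, where
$$4\nu = 15d^2-60D^2-j^2\Delta(\xi).$$
\end{proposition}

\begin{proof} A vector of $L$ is a divisor class if and only if its projection to $T^*$ is a multiple of $\xi$. The possible projections to $M^*$ are given by \eqref{Mdual}. When the projection is fixed, $n$ runs through one coset of $N$, and $D^2 = d^2/4-j^2\Delta(\xi)/60-\nu(n)/15$.
\end{proof}

Let $\Pi\subset\bbH$ be given by the inequalities
\begin{equation}\label{Pi}
0\le p_2\le p_1,\qquad p_1+p_2\le 2z,\qquad 8p_1+4p_2\le15z.
\end{equation}
It is a compact quadrilateral with the vertices
$$(1;0,0),\quad (1;1,1),\quad (4;7,1),\quad (8;15,0),$$
at which $\Delta = 15,3,12,60$, respectively. By convexity, $(p_1^2+p_1p_2+p_2^2)/z^2$ takes its maximum on $\Pi$ at a vertex. This gives
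\begin{equation}\label{bound}
\Delta(\xi)\ge\tfrac34z^2\qquad\text{on }\Pi.
\end{equation}

\begin{proposition}\label{domain} The group $\Or(T)$ is the product of $\{\pm1\}$ and the group $W$ generated by the reflections in the sides of $\Pi$. The curve $Y$ is the sphere obtained by gluing two copies of $\Pi$ along the boundary.
\end{proposition}

\begin{proof} The inequalities \eqref{Pi} read $\xi\cdot r_i\ge0$, where
$$r_1 = a_2,\quad r_2 = a_1-a_2,\quad r_3 = -2k-a_1-a_2,\quad r_4 = -15k-8a_1-4a_2.$$
The squares of these vectors are $20,60,4,60$, and $2r_i/r_i^2\in T^*$. So the reflections preserve $T$. We have $r_1\cdot r_2 = -30$ and $r_2\cdot r_3 = r_3\cdot r_4 = r_4\cdot r_1 = 0$. Thus the angles of $\Pi$ are $\frac\pi6,\frac\pi2,\frac\pi2,\frac\pi2$, and $\Pi$ is a fundamental domain for $W$.

The vector $k/4 = (1;0,0)$ is the only integer solution of \eqref{Pi} with $\Delta = 15$. Indeed, $z$ must be odd and at most $4$ by \eqref{bound}, and $z = 3$ would give $p_1^2+p_1p_2+p_2^2 = 30$, which is impossible modulo $4$. Hence any isometry of $T$, multiplied by a suitable element of $\pm W$, fixes $k$. It then belongs to $\Or(A_2(10))$, which is generated by the reflections in $r_1,r_2$.

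Finally, $-1$ acts trivially on $\Omega$, and each of the four reflections exchanges its components. So $Y = \bbH/W^+$, where $W^+\subset W$ is the subgroup preserving the orientation.
\end{proof}

\begin{theorem}\label{periods} The period map extends to an isomorphism from the projective line with coordinate $s^2$ onto $Y$. The values $s^2 = 4,\ \infty,\ -\frac1{20},\ 0$ go to the vertices $(1;0,0)$, $(1;1,1)$, $(4;7,1)$, $(8;15,0)$, respectively. For all but countably many $s$, the transcendental lattice of $X_s$ is
$$\begin{pmatrix}-4&0&0\\0&20&-10\\0&-10&20\end{pmatrix}.$$
The transcendental lattices of the minimal resolutions of the nodal members, of $\sfS_3$, and of $\sfS_4$ are, respectively,
$$\begin{pmatrix}4&0\\0&60\end{pmatrix},\qquad \begin{pmatrix}20&0\\0&60\end{pmatrix},\qquad\begin{pmatrix}4&2\\2&16\end{pmatrix}.$$
\end{theorem}

\begin{proof} By \eqref{discr}, the only elements of order $4$ in $A_T$ with square $-\frac14 \bmod 2\bbZ$ are $\pm k/4$. So, for any $g\in\Or(T)$, exactly one of $\pm g$ fixes $k/4+T$. The lattice $M$ is generated by $T$ and $f = (h-k)/4$. Therefore $g$ extends to an isometry of $M$ fixing $h$ if and only if it fixes $k/4+T$.

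Suppose that $X_s$ and $X_{s'}$ are smooth and $\per(s) = \per(s')$. By the previous paragraph and Proposition \ref{lattice}, their periods differ by an isometry of $L$ that fixes $h$ and normalizes $G$. The Torelli theorem gives a projective isomorphism $X_s\to X_{s'}$ normalizing $G$. It lies in $\la G,K\ra$, so $s' = \pm s$. Thus $\per$ is an injective holomorphic map from the $s^2$-line with the points $4,-\frac1{20}$ removed to $Y\cong\bbP^1$. Such a map has no essential singularities and extends to an isomorphism.

After a base change, the pencil has a simultaneous resolution near a nodal member. So the image of $-\frac1{20}$ is the period of the minimal resolution of this member, marked so that $h$ is the pull-back of the hyperplane class. At the vertex $(1;0,0)$ the class $f$ is algebraic, with $f^2 = 0$ and $f\cdot h = 1$. By Riemann--Roch, it would give a moving curve of degree at most $1$, which does not exist on a smooth or nodal quartic. So this vertex is the image of $s^2=4$. At the vertex $(4;7,1)$, Proposition \ref{classes} with $d = 0$, $j = 1$ gives $c(27) = 10$ classes of square $-2$ orthogonal to $h$. So $h$ is not ample there, and this vertex is the image of $-\frac1{20}$.

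For $s = 0,\infty$ the transformation $K$ acts on $X_s$. It induces an isometry $g$ of $T$ that fixes the point of $\Omega$ and the class $k/4+T$. In particular, $g\ne-1$. Also $g\ne1$, since otherwise $K$ would act trivially on $M$ and belong to $G$ by Proposition \ref{lattice}. So the period has a non-trivial stabilizer in $W^+$, and $\per(0),\per(\infty)$ are the two remaining vertices. By \eqref{K}, the action of $K$ on $X_0$ is symplectic, so for $s = 0$ the isometry $g$ is the reflection in $\xi$. The reflection in $\xi = (1;1,1)$ sends $k/4$ to $k/4-10\xi$, and $10\xi\notin T$ because $10\xi\cdot k=-10$ is not divisible by $4$. Hence $\per(0) = (8;15,0)$ and $\per(\infty) = (1;1,1)$.

The lattice $\xi^\perp\cap T$ consists of the vectors $\gamma k+\alpha_1a_1+\alpha_2a_2$ with $\gamma z = \alpha_1p_1+\alpha_2p_2$. For $\xi = (4;7,1)$, $(8;15,0)$, $(1;1,1)$ it has the bases $(r_3,r_4)$, $(r_1,r_4)$, $(-r_3,k+a_1)$. Their Gram matrices are the ones in the statement. The assertion about the general member holds because there are only countably many rational lines.
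\end{proof}

The last of these lattices was known, because $\sfS_4$ is birational to $S_{7/30}$ (\cite{D}, \cite{H1}).

\begin{remark} The curve $Y$ is the quotient of the Shimura curve of discriminant $15$ by its Atkin--Lehner group. Indeed, the vectors of $T$ whose square is divisible by $5$ form an $\Or(T)$-invariant sublattice with the form $20(\alpha_1^2-\alpha_1\alpha_2+\alpha_2^2-5\gamma^2)$. The even Clifford ring of the form in brackets is a maximal order in the quaternion algebra of discriminant $15$. So $W^+$ is contained in the Fuchsian group given by the normalizer of this order, and both groups have covolume $2\pi/3$. The function $81s^2/(s^2-4)$ takes the values $\infty,81,1,0$ at the elliptic points, in agreement with the computation of N. Elkies \cite{Elkies}.
\end{remark}

\section{Determinantal members of the second pencil}
Two $4\times4$ matrices of linear forms are \emph{equivalent} if they differ by left and right multiplication by invertible constant matrices. Let $S$ be a normal quartic. Taking the cokernel of $\calO_{\bbP^3}(-1)^4\to\calO_{\bbP^3}^4$ gives a bijection between the equivalence classes of matrices whose determinant defines $S$ and the isomorphism classes of \emph{Ulrich sheaves} of rank one on $S$. These are the sheaves $\calF$ of rank one such that $\calF(-1)$ and $\calF(-2)$ have no cohomology. They are invertible on the smooth locus (see \cite{Beauville} and \cite{ES}, \S 2). \emph{We count determinantal representations up to equivalence and transposition.} The following form of the criterion is standard.

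\begin{proposition}\label{ulrich} Let $S$ be a smooth quartic with hyperplane class $H$. Its determinantal representations correspond bijectively to the unordered pairs $\{E,H-E\}$ of divisor classes with
\begin{equation}\label{E}
E\cdot H = 2,\qquad E^2 = -4,
\end{equation}
such that neither $E$ nor $H-E$ is the sum of two skew lines. At most one class in a pair satisfying \eqref{E} is such a sum.
\end{proposition}

\begin{proof} Let $E$ be the class of $\calF(-1)$. Transposition replaces $E$ by $H-E$. By Riemann--Roch, $\chi(E) = \chi(E-H) = 0$ is equivalent to \eqref{E}. By Serre duality, all cohomology then vanishes if and only if $E$ and $H-E$ are not effective. An effective divisor of degree $2$ is a reduced conic, a double line, or a sum of two skew lines, and its square is $-2$, $-8$, $-4$, respectively. The last assertion holds because skew lines do not lie in a plane.
\end{proof}

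\begin{theorem}\label{second} A smooth member of the second pencil is determinantal if and only if its Picard number is $20$ and its transcendental lattice has determinant $20\Delta$ with $\Delta$ in Table \ref{tab2}. The table gives the number of such members and the number of determinantal representations of each of them. In total there are $69$ smooth determinantal members, and $\sfS_3$ is not among them. The two ruled members are determinantal, and the two nodal members are not.
\end{theorem}

\begin{table}[ht]
\small
$$\begin{array}{r|l|c|r}
\Delta&\xi&\text{members}&\text{representations}\\ \hline
3&(1;1,1)&1&23846\\
11&(1;1,0),\ (3;5,1)&4&9030\\
23&(3;4,2)&2&1710\\
35&(3;5,0)&2&210\\
39&(5;8,2)&2&90\\
47&(7;12,2)&2&15\\
51&(3;4,1)^\circ,\ (5;9,0)&6&5\\ \hline
8&(2;3,1)&2&30576\\
24&(2;3,0)&2&17120\\
32&(2;2,1)^\circ&4&13500\\
48&(2;1,1)&2&8220\\
56&(2;1,0),\ (6;11,0)&4&6360\\
96&(6;10,1)^\circ&4&1540\\
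104&(6;7,5),\ (10;17,3)&4&1110\\
128&(6;9,2)^\circ,\ (10;18,1)^\circ&8&390\\
152&(6;8,3)^\circ&4&120\\
168&(6;7,4)^\circ&4&50\\
176&(6;6,5)^\circ,\ (6;9,1)^\circ&8&30\\
192&(10;17,2)^\circ&4&10
\end{array}$$
\caption{Smooth determinantal members. The sign $\circ$ marks interior points of $\Pi$.}\label{tab2}
\end{table}

\begin{proof} The tangential surface of a twisted cubic is defined by the discriminant of a binary cubic form. This is the resultant of the two partial derivatives, which is a Sylvester determinant of size $4$. If a nodal member had an Ulrich sheaf $\calF$ of rank one, the restriction of $\calF(-1)$ to a general plane section would have Euler characteristic $0$, hence degree $2$. So the resolution would have a divisor class of degree $2$. But here $z = 4$, and all degrees are divisible by $4$ by Proposition \ref{classes}. In the same way we exclude the smooth members of Picard number $19$ and those with $4\mid z$. The latter include $\sfS_3$, for which $z = 8$.

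Let $X_s$ be any other smooth member. We choose the marking so that the primitive vector $\xi$ satisfies \eqref{Pi}, and write $\Delta = \Delta(\xi)$. Replacing $E$ by $h-E$ changes the sign of $j$. By Propositions \ref{classes} and \ref{ulrich}, the number of determinantal representations is
\begin{equation}\label{count}
\sum_{j>0,\ jz\equiv2\bmod4}c\bigl(75-j^2\Delta/4\bigr)\ -\ P,
\end{equation}
where $P$ is the number of pairs of skew lines on $X_s$.

By Proposition \ref{theta}, a nonzero term has $j^2\Delta\le204$ or $j^2\Delta = 300$. Note that $25\nmid\Delta$. In fact, $5\mid\Delta$ implies that $5$ divides $p_1$ and $p_2$, and then $25\mid\Delta$ would imply $5\mid z$. So $j^2\Delta = 300$ forces $\Delta\le12$. If $z$ is odd, then $j$ is even, and we get $\Delta\le51$. If $z\equiv2\bmod 4$, then $p_1^2+p_1p_2+p_2^2$ is odd, so $8\mid\Delta$ and $\Delta\le200$. By \eqref{bound}, it remains to list the primitive solutions of \eqref{Pi} with
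$$z\in\{1,3,5,7\},\ \Delta\le51\qquad\text{or}\qquad z\in\{2,6,10,14\},\ \Delta\le200.$$
These are the vectors in Table \ref{tab2} and the vertex $(1;0,0)$, which corresponds to the ruled members. By Proposition \ref{domain} and Theorem \ref{periods}, an interior point of $\Pi$ corresponds to four values of $s$, a boundary point other than a vertex to two values, and $(1;1,1)$ to the single value $s = \infty$. This gives the third column, whose sum is $69$.

Let us find $P$. The lines are the classes with $d = 1$ and $D^2 = -2$. They require $jz\equiv-1\bmod4$, so $P = 0$ if $z$ is even. If $z$ is odd, each odd value of $|j|$ occurs with one sign and gives $c((135-j^2\Delta)/4)$ lines. For $\Delta = 3$ there are $c(33) = 50$ lines with $j = -1$ and $c(27) = 10$ lines with $j = 3$. For $\Delta = 11,23,35,39,47,51$ only $|j| = 1$ contributes, and the numbers of lines are $30,15,6,5,0,0$.

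Let $l$ be the number of lines and $\bar\jmath$ the sum of their coefficients $j$. The sum of all lines is $G$-invariant, so it equals $\frac l4h+\bar\jmath\,\xi$. Computing its square in two ways, we get
$$\frac{l^2}4-\frac{\bar\jmath^{\,2}\Delta}{60} = -2l+2\Bigl(\binom l2-P\Bigr).$$
Hence $P = 1270,375,105,15,10$ for $\Delta = 3,11,23,35,39$, respectively.

Now we evaluate \eqref{count} using Table \ref{tab1}. For $\Delta = 3$ it equals $c(72)+c(48)+c(0)-1270$, and for the other odd $\Delta$ it equals $c(75-\Delta)-P$. For $\Delta = 8$ it equals $c(73)+c(57)+c(25)$, and for the other even $\Delta$ it equals $c(75-\Delta/4)$. These are the numbers in the last column of Table \ref{tab2}, and all of them are positive.
\end{proof}

\begin{example} We can compare Proposition \ref{classes} with a known count. For $\xi = (2;3,1)$ we have $\Delta = 8$, and the transcendental lattice is $\la4\ra\oplus\la40\ra$. The surface has no lines, and the number of its conics is $2c(43)+2c(27) = 800$. These are the invariants of the quartic found by Degtyarev in \cite{Deg}.
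\end{example}

\section{Determinantal members of the Hashimoto pencil}
Because of \eqref{half}, the first pencil behaves in the opposite way.

\begin{theorem}\label{first} Every member of the Hashimoto pencil is determinantal. A smooth member has at least $14670$ determinantal representations, and a smooth member of Picard number $19$ has exactly $16686$.
\end{theorem}

\begin{proof} Let $S_t$ be smooth. By \eqref{half}, there are $c(75) = 33372$ divisor classes
\begin{equation}\label{Eh}
E = \tfrac12h'+n,\qquad n\in N^*,\quad n^2 = -5.
\end{equation}
They satisfy \eqref{E} and form $16686$ pairs $\{E,h'-E\}$. A smooth quartic contains at most $64$ lines (Segre's theorem, see \cite{RS}). So Proposition \ref{ulrich} discards at most $\binom{64}2 = 2016$ pairs. If the Picard number is $19$, the projection to $M^*$ of a class of degree $d$ is $\frac d4h'$. Then all solutions of \eqref{E} have the form \eqref{Eh}. There are no lines, since the squares of the vectors of $M^*$ lie in $\frac1{15}\bbZ$.

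The double quadric is given by a block diagonal matrix, and $S_{1/2}$ and $S_{7/30}$ are symmetroids \cite{D}. It remains to consider the member $S$ with $m = 5$ or $m = 15$ nodes. Let $\pi:X\to S$ be the minimal resolution and $R_1,\ldots,R_m$ the exceptional curves. After a local base change the pencil has a $G$-equivariant simultaneous resolution (\cite{H1}, \S 3), so \eqref{half} holds on $X$. Each $R_i$ projects to the vector $\rho = \frac1m\sum R_i$ of $M^*$, with $\rho^2 = -2/m$ and $\rho\cdot h' = 0$.

The surface $S$ contains no lines. Indeed, the proper transform of a line would project to $\frac14h'+\lambda\rho$ with $\lambda\in\bbQ$. The square $\frac14-2\lambda^2/m$ of this vector is not in $\frac1{15}\bbZ$, because $2\lambda^2/m$ is zero or has odd $2$-adic valuation.

Next we find a class \eqref{Eh} with $|E\cdot R_i|\le1$ for all $i$. The vectors $n_i = R_i-\rho$ lie in one coset of $N$ and have $\nu(n_i) = 30-30/m$. Since $c(24) = 5$ and $c(28) = 15$, they are all the vectors with this value in their coset. The same is true, in the Golay model, for the projections of the vectors $2e_i$ with $i$ in the orbit of length $m$. These cosets have odd order in $A_N$, whereas the coset in \eqref{Eh} has order $2$. The group $\Or(A_N)$ is the product of the groups of the primary components. So, by Proposition \ref{lattice}, we can identify $N$ with the model in such a way that the $n_i$ are the projections of the $2e_i$ and the coset in \eqref{Eh} is the one with $(r,\sigma,\tau) = (2,0,0)$. Take a codeword consisting of the two chosen extra points and ten points of the orbit of length $15$. Let $w$ be supported on it, with the entries $1,1$ at the extra points, and five entries $1$ and five entries $-1$ at the other points. Its projection $n$ has square $-5$, and $E\cdot R_i = n\cdot n_i = -w_i\in\{0,\pm1\}$.

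Suppose that this class $E$ is effective. Since there are no lines, $E = C+\sum b_iR_i$, where $C$ is the proper transform of a smooth conic and $b_i\ge0$. We have $C^2 = -2$ and $\epsilon_i = C\cdot R_i\in\{0,1\}$, so $E^2 = -4$ gives $\sum b_i(b_i-\epsilon_i) = 1$. Hence $b_i = 1$ and $\epsilon_i = 0$ for some $i$. Then $E\cdot R_i = -2$, a contradiction. The same argument applies to $h'-E$. Therefore $E$ and $E-h'$ have no cohomology on $X$. As $E\cdot R_i\ge-1$, we have $R^1\pi_*\calO_X(E) = 0$. Thus $\pi_*\calO_X(E+h')$ is an Ulrich sheaf of rank one on $S$.
\end{proof}

\section{Invariant determinantal representations}
We call a determinantal representation of an icosahedral quartic \emph{invariant} if its class is fixed by $G$. The representation of $\sfS_4$ as the Steinerian surface of an invariant web of quadrics, found in \cite{D}, has this property.

\begin{theorem}\label{unique} The surface $\sfS_4$ is the only smooth member of the two pencils that has an invariant determinantal representation, and it has exactly one.
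\end{theorem}

\begin{proof} Since $G$ has no subgroups of index $2$, an invariant representation is given by a class $E\in M$. In the second pencil this means that $n = 0$ in Proposition \ref{classes}, so $j^2\Delta = 300$. By Table \ref{tab2}, we get $\Delta = 3$ and $j = \pm10$. Hence the surface is $\sfS_4$ and the pair $\{E,h-E\}$ is unique.

Suppose that such a class exists on a smooth $S_t$, and put $v = 2E-h'$. Then $v\cdot h' = 0$, $v^2 = -20$, and $v/2\in M^*$ by \eqref{half}. Let $u,u'$ be the components of $v,h'$ in the summand $U$ of $M = U\oplus A_2(10)$. Modulo $5$ we have $u'^2\equiv4$, $u\cdot u'\equiv0$ and $u^2\equiv0$. The orthogonal complement of $u'$ in $U/5U$ is an anisotropic line, so $u\in5U$ and $v/5\in M^*$. Thus $v/10\in M^*$, and its square is $-\frac15$. Since $c(27)>0$, there is a vector $v/10+n\in L$ with $n\in N^*$ and $n^2 = -\frac95$. It is a divisor class of square $-2$ orthogonal to $h'$. This contradicts the smoothness of $S_t$.
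\end{proof}

We have not settled the following questions.
\begin{itemize}
\item Table \ref{tab2} specifies the $69$ surfaces by their periods. What are the minimal polynomials of their parameters $s$?
\item Which members of the second pencil are determinantal in characteristic $p>5$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Beauville} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000), 39--64.

\bibitem{CPS} I. Cheltsov, V. Przyjalkowski, C. Shramov, \emph{Quartic double solids with icosahedral symmetry}, Eur. J. Math. 2 (2016), 96--119.

\bibitem{CS} I. Cheltsov, C. Shramov, \emph{Two rational nodal quartic threefolds}, arXiv:1511.07508.

\bibitem{SPLAG} J. Conway, N. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{Deg} A. Degtyarev, \emph{800 conics in a smooth quartic surface}, arXiv:2102.08163.

\bibitem{D} I. Dolgachev, \emph{Quartic surfaces with icosahedral symmetry}, Adv. Geom. 18 (2018), 119--132; arXiv:1604.02567.

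\bibitem{ES} D. Eisenbud, F.-O. Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J. Weyman, J. Amer. Math. Soc. 16 (2003), 537--579.

\bibitem{Elkies} N. Elkies, \emph{Shimura curve computations}, Algorithmic number theory (ANTS-III), Lecture Notes in Comput. Sci. 1423, Springer, 1998, 1--47.

\bibitem{H1} K. Hashimoto, \emph{Period map of a certain K3 family with an $\frakS_5$-action}, with an appendix by T. Terasoma, J. Reine Angew. Math. 652 (2011), 1--65; arXiv:0904.0072.

\bibitem{H2} K. Hashimoto, \emph{Finite symplectic actions on the K3 lattice}, Nagoya Math. J. 206 (2012), 99--153; arXiv:1012.2682.

\bibitem{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem{Kondo} S. Kond\=o, \emph{Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of K3 surfaces}, with an appendix by S. Mukai, Duke Math. J. 92 (1998), 593--603.

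\bibitem{N1} V. Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. 38 (1979), 75--137.

\bibitem{N2} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem{RS} S. Rams, M. Sch\"utt, \emph{64 lines on smooth quartic surfaces}, Math. Ann. 362 (2015), 679--698.

\bibitem{Shioda} T. Shioda, \emph{The Mordell--Weil lattice of $y^2=x^3+t^5-1/t^5-11$}, Comment. Math. Univ. St. Pauli 56 (2007), 45--70.

\bibitem{Xiao} G. Xiao, \emph{Galois covers between K3 surfaces}, Ann. Inst. Fourier 46 (1996), 73--88.

\bibitem{Zhang} D.-Q. Zhang, \emph{Niemeier lattices and K3 groups}, arXiv:math/0408106.

\end{thebibliography}

\end{document}
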